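\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the functional limit theorem for small counts in
nested Karlin's occupancy scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a nested Karlin's occupancy scheme, boxes are the vertices of a tree, and
every ball hits one box in each generation. For Weibull-like hitting
probabilities, Iksanov and Kotelnikova (2022) proved a functional limit theorem
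for the numbers of $j$th generation boxes with at least $l$ balls, jointly in
$j$ and $l$. We give a short self-contained proof of this theorem. The main
observation is that, up to a negligible error, the fluctuations in all
generations come from a single family of boxes none of which is an ancestor of
another. After Poissonization these boxes are filled independently, so that
joint normality and independence of the generations follow at once from the
central limit theorem for bounded summands. Tightness is reduced to Doob's
inequality for a simple random walk, and the covariances are found without
combinatorial identities. A monotonicity assumption of the original theorem
turns out to be unnecessary.
\end{abstract}

\noindent Key words: de Haan's class $\Pi$; functional limit theorem; infinite
occupancy; stopping line; symmetrization

\noindent 2020 Mathematics Subject Classification: Primary: 60F17;
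Secondary: 60G15

\section{Introduction}

\subsection{Definition of the model}

Let $(p_k)_{k\in\N}$ be a probability distribution with infinite support.
Boxes of probability zero play no role, so we assume that all $p_k$ are
positive. A {\it box of the $j$th generation} is a word
$r=r_1\ldots r_j\in\N^j$. We write $|r|=j$, assign to $r$ the weight
$p_r:=p_{r_1}\cdots p_{r_j}$ and call $r^-:=r_1\ldots r_{j-1}$ the mother of
$r$. The root is the empty word $\varnothing$, of weight $1$. Every ball carries
an infinite word, and it hits those boxes which are initial segments of that
word. All letters of all these words are independent and have distribution
$(p_k)_{k\in\N}$. This is the {\it nested Karlin's occupancy scheme} of
\cite{IKK}.

Let the balls arrive at the jump times $S_1<S_2<\ldots$ of a unit rate Poisson
process $\pi$ which is independent of the words. Denote by $\pi_r(t)$ the number
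of balls that have hit the box $r$ by time $t$. For $j,l,n\in\N$ and $t\geq 0$,
put
$$
K_t^{(j)}(l):=\sum_{|r|=j}\1_{\{\pi_r(t)\geq l\}},\qquad
\mathcal{K}_n^{(j)}(l):=K_{S_n}^{(j)}(l).
$$
These variables count the $j$th generation boxes with at least $l$ balls in the
{\it Poissonized version} of the scheme and in the {\it deterministic version}
with $n$ balls, respectively.

Call a set of boxes an {\it antichain} if none of its elements is an ancestor of
another. A ball hits at most one box of an antichain. Therefore, the thinning
property of Poisson processes gives the following fact.
\begin{itemize}
\item[(I)] If $\mathcal{A}$ is a nonrandom antichain, then $\pi_r$,
$r\in\mathcal{A}$ are independent Poisson processes of rates $p_r$.
\end{itemize}
Each generation is an antichain. We shall also apply (I) to an antichain which
cuts across the generations.

\subsection{Main results}

Put $\rho(t):=\#\{k\in\N: p_k\geq 1/t\}$ for $t>0$. Our only assumption is that,
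for some $\beta\geq 0$ and some $\ell$ slowly varying at $\infty$,
\begin{equation}\label{eq:dehaan}
\lim_{t\to\infty}\frac{\rho(\lambda t)-\rho(t)}{(\log t)^\beta\ell(\log t)}
=\log\lambda\quad\text{for all }\lambda>0.
\end{equation}
In particular, $\rho$ belongs to de Haan's class $\Pi$. The standard example is
a Weibull-like distribution, for which $p_k$ is proportional to
$\exp(-k^{1/(\beta+1)})$ with $\beta>0$. For $j,l\in\N$, $u\in\R$ and large $T$,
put
$$
a_j(T):=\frac{(\Gamma(\beta+1))^j}{\Gamma(j(\beta+1))}\,
T^{j\beta+j-1}(\ell(T))^j,\qquad
{\bf K}_l^{(j)}(T,u):=
\frac{K^{(j)}_{\eee^{T+u}}(l)-\E K^{(j)}_{\eee^{T+u}}(l)}{(a_j(T))^{1/2}}.
$$
We write $D$ for the Skorokhod space of c\`adl\`ag functions on $\R$,
$\Rightarrow$ for weak convergence, and $x_+$ for $\max(x,0)$.

\begin{thm}\label{main}
Under \eqref{eq:dehaan},
\begin{equation}\label{eq:flt}
\big({\bf K}_l^{(j)}(T,\cdot)\big)_{j,l\in\N}~\Rightarrow~
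\big(Z_l^{(j)}\big)_{j,l\in\N},\quad T\to\infty
\end{equation}
in the product $J_1$-topology on $D^{\N\times\N}$. The rows
$(Z_l^{(j)})_{l\in\N}$, $j\in\N$ are independent copies of a centered stationary
Gaussian process $(Z_l)_{l\in\N}$ with continuous paths. For $l\in\N$,
$n\in\N\cup\{0\}$ and $u,v\in\R$,
\begin{equation}\label{eq:cov}
\E Z_l(u)Z_l(v)=\log(1+\eee^{-|u-v|})
-\sum_{k=1}^{l-1}\frac{(2k-1)!\,\eee^{-|u-v|k}}{(k!)^2(1+\eee^{-|u-v|})^{2k}}
\end{equation}
and, with $q:=\eee^{u-v}$,
\begin{multline}\label{eq:cross}
\E Z_l(u)Z_{l+n}(v)=\E Z_l(u)Z_l(v)\\
+\sum_{m=l}^{l+n-1}\sum_{i=0}^{l-1}\Big(\frac1m\binom{m}{i}q^i(1-q)_+^{m-i}
-\frac{1}{m+i}\binom{m+i}{i}\frac{q^i}{(1+q)^{m+i}}\Big).
\end{multline}
\end{thm}

\begin{rem}
This is Theorem 1.1 of \cite{IK}, where $a_j$ is denoted by $c_jf_j$. In the
case $\beta=0$ that paper also requires $\ell$ to be eventually nondecreasing
and unbounded. We do not use monotonicity, and unboundedness is a consequence of
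\eqref{eq:dehaan}, see Lemma \ref{lem:local}.
\end{rem}

For completeness, we also derive the versions of \eqref{eq:flt} for a
deterministic number of balls and for the boxes with exactly $l$ balls, which
are likewise due to \cite{IK}.

\begin{cor}\label{cor}
Under \eqref{eq:dehaan}, relation \eqref{eq:flt} remains valid if
$K^{(j)}_{\eee^{T+u}}(l)$ is replaced by
$\mathcal{K}^{(j)}_{\lfloor\eee^{T+u}\rfloor}(l)$ in the definition of
${\bf K}_l^{(j)}(T,u)$. In both versions of the scheme, the numbers of $j$th
generation boxes with exactly $l$ balls, centered and normalized in the same
way, converge jointly to $(Z_l^{(j)}-Z_{l+1}^{(j)})_{j,l\in\N}$.
\end{cor}

\subsection{A short survey of relevant literature}

The first generation is the infinite occupancy scheme of Karlin \cite{Karlin},
which is reviewed in \cite{GHP}. For $\rho$ regularly varying of positive index,
functional limit theorems can be found in \cite{CK,DW,GW}. For $\rho$ in the
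class $\Pi$, Barbour and Gnedin \cite{BG} obtained a multivariate central limit
theorem for the first generation small counts. Iksanov, Kabluchko and
Kotelnikova \cite{IKK} proved the case $l=1$ of Theorem \ref{main}, and Iksanov
and Kotelnikova \cite{IK} proved the general case. We know of no other proof.

The argument in \cite{IK} starts from asymptotic results of \cite{IKK} on
counting functions, means and variances. It treats the dependence between
generations in two stages. Covariances between different generations are bounded
from above and from below, and then Lindeberg's condition is checked, by means
of fourth moments, for the contributions of whole subtrees. Tightness is derived
from a density estimate and an expansion of mixed fourth moments, and formula
\eqref{eq:cov} from two binomial identities.

The present proof uses no result of \cite{IK} or \cite{IKK}. Both stages just
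mentioned are replaced by one observation. At time $\eee^T$, the only boxes that
matter are those at which the mean number of balls first drops below $T^{1/2}$
along a line of descent, and these boxes form an antichain. Tightness is
obtained by symmetrization, which requires only the asymptotics of the mean
increments. The binomial identities give way to the integration of an exact
derivative.

Several ingredients are borrowed. Our antichain is a deterministic first passage
stopping line, a familiar device in branching processes \cite{Jagers}. Lemma
\ref{lem:max} is an instance of the symmetrization method for empirical
processes, see \cite{MZ} and Section 2.3 in \cite{VW}; occupancy counts with
random signs were studied in \cite{DW}. Relation \eqref{eq:local} is contained
in Proposition 4.3 of \cite{IKK}, whose proof uses monotonicity and a Tauberian
theorem; we give a direct proof. Integrals of Poisson covariances like
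\eqref{eq:R} appear in \cite{GW} for positive indices, and the Frullani integral
for $l=1$ appears in \cite{IKK}. The random time change in the proof of
Corollary \ref{cor} follows \cite{IK}.

Section \ref{sec:aux} contains the auxiliary results, and Section
\ref{sec:proofs} the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{Auxiliary results}\label{sec:aux}

Throughout, \eqref{eq:dehaan} is in force, and limits are taken as $T\to\infty$
unless stated otherwise. The letter $C$ stands for constants which do not depend
on $T$, $r$ or $x$. We put
$$
x_r:=p_r\eee^T,\qquad w(x):=\min(x,1/x),\qquad
\psi_k(x):=\eee^{-x}x^k/k!.
$$
Thus, $x_r$ is the mean number of balls in the box $r$ at time $\eee^T$.

\subsection{Results on de Haan's class $\Pi$}

We need three textbook properties of a function $f$ which is regularly varying
at $\infty$ of index $\gamma-1\geq 0$, see Theorem 1.5.2, Proposition 1.5.8 and
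Theorem 1.5.6 in \cite{BGT}.
\begin{itemize}
\item[(R1)] $f(sT)/f(T)\to s^{\gamma-1}$ locally uniformly in $s\in(0,\infty)$.
In particular, $f(T+y)\sim f(T)$ for each $y\in\R$.
\item[(R2)] $\sum_{n_0\leq n\leq T}f(n)\sim Tf(T)/\gamma$ for each large $n_0$.
\item[(R3)] $f(s)/f(T)\leq 2\max(s/T,T/s)^\gamma$ for all large $s$ and $T$.
\end{itemize}
Put $\alpha:=\beta+1$, so that $a_j$ is regularly varying of index $j\alpha-1$.
Let $\nu_j:=\sum_{|r|=j}\delta_{-\log p_r}$. This is a locally finite measure on
$[0,\infty)$, and $\nu_{j+1}=\nu_1*\nu_j$.

\begin{lemma}\label{lem:local}
For each $j\in\N$, we have $a_j(T)\to\infty$, $Ta_j(T)=o(a_{j+1}(T))$ and
\begin{equation}\label{eq:local}
\nu_j((T,T+h])~\sim~h\,a_j(T)\quad\text{for all }h>0.
\end{equation}
\end{lemma}
\begin{proof}
For $j=1$, relation \eqref{eq:local} is \eqref{eq:dehaan} with $t=\eee^T$ and
$\lambda=\eee^h$. Its left-hand side is an integer, and so is eventually at
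least $1$. Hence, $\liminf a_1(T)\geq 1/h$ for every $h>0$, that is,
$a_1(T)\to\infty$. The first two claims now follow from the beta integral
identity
\begin{equation}\label{eq:beta}
a_{j+1}(T)=Ta_1(T)a_j(T)\int_0^1(1-s)^{\alpha-1}s^{j\alpha-1}\dd s.
\end{equation}

Assume that \eqref{eq:local} holds for some $j$. The quantity
$\nu_{j+1}((T,T+h])$ is the $\nu_1\otimes\nu_j$-measure of the strip
$\{(x,y):T<x+y\leq T+h\}$. The part of the strip with $y\leq T/2$ has measure
\begin{multline*}
\int_{[0,1/2]}\nu_1\big((T(1-s),T(1-s)+h]\big)\,\nu_j(T\dd s)\\
\sim~hTa_1(T)a_j(T)\int_0^{1/2}(1-s)^{\alpha-1}s^{j\alpha-1}\dd s.
\end{multline*}
Indeed, by (R1), the integrand divided by $a_1(T)$ converges to
$h(1-s)^{\alpha-1}$ uniformly on $[0,1/2]$. Further, summing \eqref{eq:local}
over unit intervals and using (R2), we get
$\nu_j([0,T])\sim Ta_j(T)/(j\alpha)$. Thus, the measures
$\nu_j(T\dd s)/(Ta_j(T))$ converge weakly to $s^{j\alpha-1}\dd s$ on $[0,1/2]$.

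Exchanging the roles of $\nu_1$ and $\nu_j$, we obtain the same asymptotics,
with $\int_{1/2}^1$ in place of $\int_0^{1/2}$, for the part with $x\leq T/2$.
The two parts are disjoint. The rest of the strip lies in $(T/2,T/2+h]^2$ and
has measure $O(a_1(T)a_j(T))=o(a_{j+1}(T))$. By \eqref{eq:beta}, relation
\eqref{eq:local} holds for $j+1$.
\end{proof}

The next proposition is applied to every sum over a generation that we meet.

\begin{assertion}\label{prop:sum}
If $\varphi:(0,\infty)\to\R$ is continuous and $|\varphi|\leq Cw$, then, for
each $j\in\N$,
$$
\frac{1}{a_j(T)}\sum_{|r|=j}\varphi(x_r)~\to~
\int_0^\infty\varphi(x)\frac{\dd x}{x}.
$$
\end{assertion}
\begin{proof}
With $\mu_T:=\nu_j(T+\cdot)/a_j(T)$, the left-hand side is equal to
$$
\sum_{n\in\mathbb{Z}}\int_{(n,n+1]}\varphi(\eee^{-y})\mu_T(\dd y).
$$
By \eqref{eq:local} and (R1), $\mu_T((y,z])\to z-y$ for all $y<z$. Hence, the
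$n$th term converges to $\int_n^{n+1}\varphi(\eee^{-y})\dd y$. Since
$|\varphi(\eee^{-y})|\leq C\eee^{-|y|}$, the claim follows by dominated
convergence once we know that, for large $T$,
$$
\mu_T((n,n+1])\leq 4(1+|n|)^{j\alpha},\quad n\in\mathbb{Z}.
$$
Fix a large $T_0\geq 1$, and let $T\geq T_0$. If $T+n\geq T_0$, this inequality
follows from \eqref{eq:local} and (R3). If $T+n<T_0$, its left-hand side is at
most $\nu_j([0,T_0+1])/a_j(T)$, which tends to $0$.
\end{proof}

\subsection{A result about covariances}

For fixed $l\in\N$ and $u\in\R$,
\begin{equation}\label{eq:var}
\Var\1_{\{\pi(\eee^ux)\geq l\}}\leq
\min\big(\Prob\{\pi(\eee^ux)\geq 1\},\Prob\{\pi(\eee^ux)<l\}\big)
\leq C\min(x,x^{-2}).
\end{equation}
We can therefore define, for $l,m\in\N$ and $u,v\in\R$,
\begin{equation}\label{eq:R}
R_{l,m}(u,v):=\int_0^\infty
\Cov\big(\1_{\{\pi(\eee^ux)\geq l\}},\1_{\{\pi(\eee^vx)\geq m\}}\big)
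\frac{\dd x}{x}.
\end{equation}
Being a mixture of covariances, this kernel is positive semidefinite. A change
of variable shows that it depends on $u$ and $v$ only through $u-v$. Hence,
there is a centered stationary Gaussian process $(Z_l)_{l\in\N}$ with
$\E Z_l(u)Z_m(v)=R_{l,m}(u,v)$.

\begin{lemma}\label{lem:cov}
This process satisfies \eqref{eq:cov} and \eqref{eq:cross}.
\end{lemma}
\begin{proof}
We may take $v=0$ and $\eee^u=q$, and we omit these arguments of $R_{l,m}$. The
gamma integral gives, for integers $i\geq 0$ and $m\geq 1$,
\begin{equation}\label{eq:gamma}
\int_0^\infty\psi_m(x)\frac{\dd x}{x}=\frac1m,\qquad
\int_0^\infty\psi_i(qx)\psi_m(x)\frac{\dd x}{x}
=\frac{1}{m+i}\binom{m+i}{i}\frac{q^i}{(1+q)^{m+i}}.
\end{equation}

When proving \eqref{eq:cov}, we can assume by symmetry that $q\leq 1$. Put
$F_l(x):=\Prob\{\pi(x)\geq l\}$. The covariance under the integral defining
$R_{l,l}$ is $H_l(x):=F_l(qx)(1-F_l(x))$. Frullani's formula yields
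$$
R_{1,1}=\int_0^\infty(\eee^{-x}-\eee^{-(1+q)x})\frac{\dd x}{x}=\log(1+q).
$$
Since $F_{k+1}=F_k-\psi_k$ and $xF_k'(x)=k\psi_k(x)$,
\begin{align*}
H_{k+1}(x)-H_k(x)
&=F_k(qx)\psi_k(x)-\psi_k(qx)(1-F_k(x))-\psi_k(qx)\psi_k(x)\\
&=-\frac{x}{k}H_k'(x)-\psi_k(qx)\psi_k(x).
\end{align*}
Integrate against $\dd x/x$. The first term contributes nothing because $H_k$
vanishes at $0$ and at $\infty$. By \eqref{eq:gamma},
$$
R_{k+1,k+1}-R_{k,k}=-\frac{(2k-1)!\,q^k}{(k!)^2(1+q)^{2k}},
$$
and summation over $k=1,\ldots,l-1$ proves \eqref{eq:cov}.

Now let $q>0$ be arbitrary and $m\geq l$. By bilinearity,
$$
R_{l,m+1}-R_{l,m}=\sum_{i=0}^{l-1}\int_0^\infty
\big(\Prob\{\pi(qx)=i,\pi(x)=m\}-\psi_i(qx)\psi_m(x)\big)\frac{\dd x}{x}.
$$
Here $i<m$, so that
$\Prob\{\pi(qx)=i,\pi(x)=m\}=\binom{m}{i}q^i(1-q)_+^{m-i}\psi_m(x)$. Indeed, for
$q\geq 1$ both sides vanish, and for $q<1$ the conditional distribution of
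$\pi(qx)$ given $\pi(x)=m$ is binomial with parameters $m$ and $q$. Applying
\eqref{eq:gamma} and summing over $m=l,\ldots,l+n-1$ proves \eqref{eq:cross}.
\end{proof}

\subsection{A probabilistic result}

\begin{lemma}\label{lem:max}
Let $\tau_1,\tau_2,\ldots$ be independent random variables and $u<v$. Put
$N(s):=\#\{k:u<\tau_k\leq s\}$ for $s\in[u,v]$. If $m:=\E N(v)<\infty$, then
$$
\E\sup_{s\in[u,v]}|N(s)-\E N(s)|^4\leq 152\,(m+m^2).
$$
\end{lemma}
\begin{proof}
Write $\|\cdot\|$ for the supremum norm on $[u,v]$. Let $(\tau_k')$ be an
independent copy of $(\tau_k)$, and let $(\epsilon_k)$ be independent symmetric
signs, independent of both sequences. Put
$Y(s):=\sum_k\epsilon_k\1_{\{u<\tau_k\leq s\}}$, and define $N'$ and $Y'$ by
replacing $\tau_k$ with $\tau_k'$. Swapping $\tau_k$ and $\tau_k'$ whenever
$\epsilon_k=-1$ shows that $N-N'$ has the same distribution as $Y-Y'$. By
Jensen's inequality,
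$$
\E\|N-\E N\|^4\leq\E\|N-N'\|^4=\E\|Y-Y'\|^4\leq 16\,\E\|Y\|^4.
$$
Condition on $(\tau_k)$ and list the $n=N(v)$ points $\tau_k$ which fall in
$(u,v]$ in nondecreasing order. The partial sums $W_0=0,W_1,\ldots,W_n$ of their
signs form a simple random walk, and $\|Y\|\leq\max_{i\leq n}|W_i|$. Doob's
inequality gives
$\E\max_{i\leq n}|W_i|^4\leq(4/3)^4\,\E W_n^4\leq 3(4/3)^4n^2$. Finally,
$\E(N(v))^2\leq m+m^2$ and $48(4/3)^4<152$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}

Let $(Z_l^{(j)})_{l\in\N}$, $j\in\N$ be independent copies of the Gaussian
process of Lemma \ref{lem:cov}.

\medskip
\noindent{\sc Step 1}. {\it Finite-dimensional distributions}. Fix $J,n\in\N$
and, for $i\leq n$ and $j\leq J$, fix $l_i\in\N$ and $u_i,\theta_{ji}\in\R$. By
the Cram\'er--Wold device, it suffices to show that
$$
L_T:=\sum_{j=1}^J\sum_{i=1}^n\theta_{ji}{\bf K}_{l_i}^{(j)}(T,u_i)
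$$
converges in distribution to the centered normal law with variance
$\sigma_1^2+\ldots+\sigma_J^2$, where
$\sigma_j^2:=\sum_{i,k=1}^n\theta_{ji}\theta_{jk}R_{l_i,l_k}(u_i,u_k)$. Write
$$
L_T=\sum_{j=1}^J\frac{1}{(a_j(T))^{1/2}}\sum_{|r|=j}(\xi_r-\E\xi_r),\qquad
\xi_r:=\sum_{i=1}^n\theta_{ji}\1_{\{\pi_r(\eee^{T+u_i})\geq l_i\}}
\quad\text{for }|r|=j.
$$
Then $|\xi_r|\leq C$ and $\Var\xi_r=V_j(x_r)$, where
$V_j(x):=\Var\sum_{i=1}^n\theta_{ji}\1_{\{\pi(\eee^{u_i}x)\geq l_i\}}$. The
function $V_j$ is continuous, and $V_j(x)\leq C\min(x,x^{-2})$ by
\eqref{eq:var}. Proposition \ref{prop:sum} and \eqref{eq:R} give
\begin{equation}\label{eq:total}
\frac{1}{a_j(T)}\sum_{|r|=j}\Var\xi_r~\to~
\int_0^\infty V_j(x)\frac{\dd x}{x}=\sigma_j^2.
\end{equation}

For $T\geq 1$, put $M:=T^{1/2}$ and
$$
\mathcal{A}_T:=\{r\neq\varnothing:\ x_r\leq M<x_{r^-}\}.
$$
The numbers $x_r$ decrease along every line of descent, so they cross the level
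$M$ at most once. Thus, $\mathcal{A}_T$ is an antichain.

We claim that the boxes outside $\mathcal{A}_T$ are negligible. Such a box $r$
either satisfies $x_r>M$ or has a mother $s$ with $x_s\leq M$. The numbers $x_r$
of all daughters $r$ of $s$ add up to $x_s$. Therefore,
\begin{align}
\sum_{|r|=j,\ r\notin\mathcal{A}_T}\Var\xi_r
&\leq C\sum_{|r|=j,\ x_r>M}x_r^{-2}+C\sum_{|s|=j-1,\ x_s\leq M}x_s\notag\\
&\leq\frac{C}{M}\sum_{|r|=j}w(x_r)+CM^2\sum_{|s|=j-1}w(x_s)\notag\\
&=O\big(T^{-1/2}a_j(T)\big)+O\big(Ta_{j-1}(T)\big)=o(a_j(T))\label{eq:bad}
\end{align}
by Proposition \ref{prop:sum} and Lemma \ref{lem:local}. For $j=1$ the second
summands are absent, since $x_\varnothing=\eee^T>M$.

Within one generation the $\xi_r$ are independent. Hence, \eqref{eq:bad} shows
that $L_T-L_T'\to 0$ in mean square, where
$$
L_T':=\sum_{r\in\mathcal{A}_T,\ |r|\leq J}
\frac{\xi_r-\E\xi_r}{(a_{|r|}(T))^{1/2}}.
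$$
By (I), {\it all} terms of this series are independent, whichever generations
they belong to. They are bounded by $C\max_{j\leq J}(a_j(T))^{-1/2}$, which
tends to $0$. By \eqref{eq:total} and \eqref{eq:bad}, the sum of their variances
tends to $\sigma_1^2+\ldots+\sigma_J^2$. The Lindeberg--Feller theorem gives the
required convergence of $L_T'$, and thereby of $L_T$. (To obtain finite sums,
one may discard a tail of the series with variance at most $1/T$.)

\medskip
\noindent{\sc Step 2}. {\it Tightness}. Fix $j,l\in\N$ and write
$X_T:={\bf K}_l^{(j)}(T,\cdot)$. For $|r|=j$, let $\eee^{T+\tau_r}$ be the time
at which the box $r$ receives its $l$th ball. This time is distributed as
$S_l/p_r$, the variables $\tau_r$ are independent, and
$$
K^{(j)}_{\eee^{T+s}}(l)-K^{(j)}_{\eee^{T+u}}(l)
=\#\{r:\ |r|=j,\ u<\tau_r\leq s\},\quad s\geq u.
$$
For $s=u+\delta$ with $\delta>0$, the mean of this increment is
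$\sum_{|r|=j}\varphi(x_r)$, where
$\varphi(x):=\Prob\{\eee^ux<S_l\leq\eee^{u+\delta}x\}$. The function $\varphi$
is continuous, $\varphi\leq Cw$, and
$\int_0^\infty\varphi(x)\dd x/x=\delta$ by Fubini's theorem. According to
Proposition \ref{prop:sum}, the mean is asymptotic to $\delta a_j(T)$. As
$a_j(T)\to\infty$, Lemma \ref{lem:max} yields
$$
\limsup_{T\to\infty}\,\E\sup_{s\in[u,u+\delta]}|X_T(s)-X_T(u)|^4
\leq 152\,\delta^2.
$$
Let $A,\varepsilon>0$, and split $[-A,A]$ into $n$ intervals of length
$\delta=2A/n$. If $|X_T(s)-X_T(s')|>3\varepsilon$ for some $s,s'\in[-A,A]$ with
$|s-s'|\leq\delta$, then on one of these intervals $X_T$ deviates by more than
$\varepsilon$ from its value at the left endpoint. By Markov's inequality, the
upper limit of the probability of this event is at most
$152n\delta^2/\varepsilon^4=304A\delta/\varepsilon^4$. Consequently,
\begin{equation}\label{eq:modulus}
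\lim_{\delta\to 0+}\limsup_{T\to\infty}\,
\Prob\Big\{\sup_{s,s'\in[-A,A],\ |s-s'|\leq\delta}
|X_T(s)-X_T(s')|>3\varepsilon\Big\}=0.
\end{equation}
By Theorem 15.5 in \cite{Bill}, relation \eqref{eq:modulus} for all
$\varepsilon>0$ and the convergence of $X_T(-A)$ from Step 1 imply that, along
any sequence $T\to\infty$, the processes $X_T$ are tight in $D[-A,A]$, and all
their limit points have continuous paths. Since $A$ is arbitrary, the same is
true in $D$. Tightness of each coordinate entails tightness in the countable
product $D^{\N\times\N}$, and Step 1 identifies the limit. This proves Theorem
\ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}

Fix $j,l\in\N$ and $A>0$. Let $X_T$ be as in Step 2, and put
$\Phi(t):=\E K_t^{(j)}(l)$. For $|u|\leq A$ and
$n=\lfloor\eee^{T+u}\rfloor$,
\begin{multline*}
\mathcal{K}_n^{(j)}(l)-\E\mathcal{K}_n^{(j)}(l)
=(a_j(T))^{1/2}X_T(\log S_n-T)\\
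+\big(\Phi(S_n)-\Phi(n)\big)+\big(\Phi(n)-\E\mathcal{K}_n^{(j)}(l)\big).
\end{multline*}
By the strong law of large numbers, $\log S_n-T\to u$ uniformly in $|u|\leq A$,
almost surely. Hence, \eqref{eq:modulus} with $A+1$ in place of $A$ gives
$\sup_{|u|\leq A}|X_T(\log S_n-T)-X_T(u)|\to 0$ in probability.

By Proposition \ref{prop:sum},
$t\Phi'(t)=l\sum_{|r|=j}\psi_l(p_rt)\sim a_j(\log t)$ as $t\to\infty$, so that
$\Phi'(t)=O(t^{-3/4})$. Since $S_n-n=o(n^{3/4})$ almost surely, the mean value
theorem shows that $\Phi(S_n)-\Phi(n)\to 0$ almost surely as $n\to\infty$.

The total variation distance between the binomial distribution with parameters
$n$ and $p$ and the Poisson distribution with mean $np$ is at most $p$, by
Theorem 1 in \cite{BH}. Thus,
$|\Phi(n)-\E\mathcal{K}_n^{(j)}(l)|\leq\sum_{|r|=j}p_r=1$.

As $a_j(T)\to\infty$, the normalized processes of the two versions differ by a
term which tends to $0$ in probability, locally uniformly in $u$. This proves
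the first claim. The number of boxes with exactly $l$ balls is the difference of
the numbers of boxes with at least $l$ and at least $l+1$ balls. Since the limit
processes are continuous, the second claim follows from the continuous mapping
theorem. \qed

\begin{thebibliography}{99}

\bibitem{BG} A.~D. Barbour and A.~V. Gnedin, Small counts in the infinite
occupancy scheme. Electron. J. Probab. {\bf 14} (2009), 365--384.

\bibitem{BH} A.~D. Barbour and P. Hall, On the rate of Poisson convergence.
Math. Proc. Cambridge Philos. Soc. {\bf 95} (1984), 473--480.

\bibitem{Bill} P. Billingsley, Convergence of probability measures. First
edition, Wiley, 1968.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, Regular variation.
Cambridge University Press, 1989.

\bibitem{CK} M. Chebunin and A. Kovalevskii, Functional central limit theorems
for certain statistics in an infinite urn scheme. Statist. Probab. Lett.
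{\bf 119} (2016), 344--348.

\bibitem{DW} O. Durieu and Y. Wang, From infinite urn schemes to decompositions
of self-similar Gaussian processes. Electron. J. Probab. {\bf 21} (2016), paper
no.~43.

\bibitem{GW} J. Garza and Y. Wang, A functional central limit theorem for
weighted occupancy processes of the Karlin model. arXiv:2412.02160.

\bibitem{GHP} A. Gnedin, B. Hansen and J. Pitman, Notes on the occupancy problem
with infinitely many boxes: general asymptotics and power laws. Probab. Surv.
{\bf 4} (2007), 146--171.

\bibitem{IKK} A. Iksanov, Z. Kabluchko and V. Kotelnikova, A functional limit
theorem for nested Karlin's occupancy scheme generated by discrete Weibull-like
distributions. J. Math. Anal. Appl. {\bf 507} (2022), 125798; arXiv:2104.06948.

\bibitem{IK} A. Iksanov and V. Kotelnikova, Small counts in nested Karlin's
occupancy scheme generated by discrete Weibull-like distributions. Stochastic
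Process. Appl. {\bf 153} (2022), 283--320; arXiv:2203.08918.

\bibitem{Jagers} P. Jagers, General branching processes as Markov fields.
Stochastic Process. Appl. {\bf 32} (1989), 183--212.

\bibitem{Karlin} S. Karlin, Central limit theorems for certain infinite urn
schemes. J. Math. Mech. {\bf 17} (1967), 373--401.

\bibitem{MZ} M.~B. Marcus and J. Zinn, The bounded law of the iterated logarithm
for the weighted empirical distribution process in the non-i.i.d. case. Ann.
Probab. {\bf 12} (1984), 335--360.

\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner, Weak convergence and
empirical processes. Springer, 1996.

\end{thebibliography}

\end{document}
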